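\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\dz}{\partial_z}
\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\crl}{\mathrm{curl}\,}
\newcommand{\dvh}{\mathrm{div}_h\,}
\newcommand{\crlh}{\mathrm{curl}_h\,}
\newcommand{\nablah}{\nabla_h}
\newcommand{\Deltah}{\Delta_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\G}{\mathcal G}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The quasi-geostrophic limit of inviscid channel flows with fast waves:
A short proof by three projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bardos, Liu, and Titi on the quasi-geostrophic limit of the inviscid rotating Boussinesq equations in a periodic channel, with impermeable walls and general $H^3$ data. The Coriolis and buoyancy terms form a constant matrix $J$ with $J^2=-I$, and $J$ maps the space of pressure gradients into its orthogonal complement. As a result, three projections built from $J$ and the Leray projection split the solution into modes of frequencies $0$ and $\pm1/\eps$. With its phase removed, each mode solves a transport equation with no singular term. This gives the uniform estimate, and the Riemann--Lebesgue lemma then gives the limit system. We also show that the resonance term in the limit potential vorticity equation vanishes, and that the whole family of solutions converges.

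\bigskip
{\noindent\bf Keywords:} quasi-geostrophic approximation, singular limit, ill-prepared data, channel domain, Leray projection, potential vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega:=\mathbb T^2\times(0,h)$ be a horizontally periodic channel of height $h\in(0,\infty)$, with $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. It is filled with a rotating, linearly stratified, inviscid fluid. The unknowns are the horizontal velocity $v$, the vertical velocity $w$, the density deviation $\theta$, and the pressure $p$. In the quasi-geostrophic scaling the Rossby and Froude numbers both equal a small parameter $\eps$, and the pressure and buoyancy coefficients both equal $1/\eps$; see \cite[section 7.4]{Majda}. With $u:=(v,w)$ and $(a,b)^\perp:=(-b,a)$, the Boussinesq equations are
\begin{subequations}\label{sys}
\begin{gather}
\dt v+u\cdot\nabla v+\frac1\eps(v^\perp+\nablah p)=0,\\
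\dt w+u\cdot\nabla w+\frac1\eps(\dz p-\theta)=0,\\
\dt\theta+u\cdot\nabla\theta+\frac1\eps w=0,\\
\dv u=0,\qquad w\vert_{z=0,h}=0.
\end{gather}
\end{subequations}
Our subject is the limit $\eps\to0^+$ for initial data that need not be balanced.

\bigskip

Bourgeois and Beale \cite{BB} justified the quasi-geostrophic approximation in the channel for well-prepared data, and Desjardins and Grenier \cite{DG} treated such data in the presence of Ekman layers. Embid and Majda \cite{EM} allowed general data, in a domain without boundary. The combination of walls and general data is harder, because the usual $H^3$ energy estimate leaves boundary terms of size $1/\eps$. It was settled by Bardos, Liu, and Titi \cite{BLT}, whose proof is the only one we know. They attach to $U=(v,w,\theta)$ the variables
\begin{equation}\label{def:var}
\begin{aligned}
\Phi[U]&:=\dz\theta+\crlh v, & \Psi[U]&:=\nablah^\perp\theta+\nablah w-\dz v,\\
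H_j[U]&:=\theta\vert_{z=j}\quad(j=0,h),\qquad & Z[U]&:=\int_{\mathbb T^2}v\,dxdy.
\end{aligned}
\end{equation}
Their argument combines an energy estimate for the horizontal derivatives with a second one for the generalized potential vorticity $(\Phi,\Psi)$. It proves compactness separately for the slow and the fast variables, and rebuilds the solution from them by a boundary lifting and inverse Laplacians. Each nonlinearity is then expanded into slow, fast, and error terms.

\bigskip

In this paper we split the solution itself, and one splitting serves for both the estimate and the limit. We construct three orthogonal projections $P_{-1},P_0,P_1$ such that the modes $U_k^\eps:=e^{-ikt/\eps}P_kU$ satisfy
\[
\dt U^\eps_k+u\cdot\nabla U_k^\eps=e^{-ikt/\eps}\,[u\cdot\nabla,P_k]U .
\]
The commutator loses no derivative. The uniform bound is therefore the standard $H^3$ estimate for a transport equation, and the limit is
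\[
\dt U_k+\sum_{l+m=k}P_k(u_l\cdot\nabla U_m)=0,\qquad k,l,m\in\{-1,0,1\}.
\]
There is one energy estimate, one compactness argument, and one nonlinearity. The variables \eqref{def:var} are used only to translate the result into the form given in \cite{BLT}.

\subsection{Asymptotic limit and slow--fast decompositions}

Several of the ideas used below have a history, which we now record.

Singular limits with well-prepared data go back to Klainerman and Majda \cite{KM}. The method of removing the fast phases and averaging is due to Schochet \cite{Schochet}; see also Grenier \cite{Grenier}. It is used in both \cite{EM} and \cite{BLT}.

Without boundary, the orthogonal decomposition into quasi-geostrophic and oscillating parts is standard and is given by Fourier multipliers. The case of equal Rossby and Froude numbers, where the waves have a single frequency, was studied by Chemin \cite{Chemin}, Iftimie \cite{Iftimie}, Charve \cite{Charve}, and Jo, Kim, and Lee \cite{JKL}. The closest precedent for our approach is Chemin's reformulation in $\mathbb R^3$, recalled in \cite[section 2]{Charve}. There the penalized term of the quasi-geostrophic part is absorbed into the pressure, and the oscillating part solves an equation with commutators. That the waves in the channel also have a single frequency is shown in \cite{BLT}.

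The commutator bound is a variant of the classical pressure estimate for the Euler equations \cite{BoBr,Temam}. Puel and Vasseur \cite{PV} wrote the quasi-geostrophic system with a boundary by means of the projection onto gradients, and our slow equation reduces to their form.

The contribution of this paper is to express the decomposition in the channel through the Leray projection alone, and to observe that this removes the difficulty at the walls.

\subsection{Main results}

The first two theorems are Theorems 1.1 and 1.2 of \cite{BLT}.

\begin{thm}[Uniform-in-$\eps$ estimate]\label{thm:uniform}
Let $U_\ini=(v_\ini,w_\ini,\theta_\ini)\in H^3(\Omega)$ be real, with $\dvh v_\ini+\dz w_\ini=0$ and $w_\ini\vert_{z=0,h}=0$. There are $T,C_\ini\in(0,\infty)$, depending only on $h$ and $\|U_\ini\|_{H^3}$, such that for every $\eps>0$ the solution $U^\eps$ of \eqref{sys} with data $U_\ini$ exists on $[0,T]$ and
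\begin{equation}\label{est:uniform}
\sup_{0\le t\le T}\|U^\eps(t)\|_{H^3(\Omega)}\le C_\ini .
\end{equation}
\end{thm}
\begin{proof}
See section \ref{sec:uniform}.
\end{proof}

As in \cite{BLT}, we take the local theory for fixed $\eps$ as known. It gives a unique maximal solution in $C([0,T_\eps);H^3)\cap C^1([0,T_\eps);H^2)$, whose $H^3$ norm is unbounded if $T_\eps<\infty$. This is the theory of the Euler equations \cite{KL,Temam}, with an additional bounded linear term. Apart from it, we use only textbook analysis.

\bigskip

The limit system of \cite{BLT} has the unknowns $\Phi_p$, $H_{p,0}$, $H_{p,h}$, $\psi_{p,\pm}$, $z_{p,\pm}$, and reads
\begin{subequations}\label{sys:limit}
\begin{gather}
\dt\Phi_p+v_p\cdot\nablah\Phi_p+N_\Phi=0,\label{lim:phi}\\
\dt H_{p,j}+v_p\vert_{z=j}\cdot\nablah H_{p,j}=0,\qquad j=0,h,\label{lim:H}\\
\dt\psi_{p,\pm}+v_p\cdot\nablah\psi_{p,\pm}+N_{\psi,\pm}\pm iN_{\psi,\pm}^\perp=0,\label{lim:psi}\\
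\dt z_{p,\pm}+N_{z,\pm}\pm iN_{z,\pm}^\perp=0.\label{lim:z}
\end{gather}
\end{subequations}
The nonlinear terms are
\begin{align*}
N_\Phi&:=\sum_\pm\bigl(\crlh V_\pm\,\dvh V_\mp+\dz V_\pm\cdot\nablah^\perp W_\mp
+\dz V_\pm\cdot\nablah\Theta_\mp+\dz W_\pm\,\dz\Theta_\mp\bigr),\\
N_{\psi,\pm}&:=\bigl((\nablah V_\pm)^\top\nablah\theta_p+(\nablah v_p)^\top\nablah\Theta_\pm\bigr)^\perp
+\dz\theta_p\,\nablah^\perp W_\pm\\
&\qquad+(\nablah v_p)^\top\nablah W_\pm-\dz V_\pm\cdot\nablah v_p-\dz v_p\cdot\nablah V_\pm-\dz W_\pm\,\dz v_p,\\
N_{z,\pm}&:=\int_{\mathbb T^2}\dz(W_\pm v_p)\,dxdy.
\end{align*}
The sum over the two signs in $N_\Phi$ is implicit in \cite{BLT}. The system is closed by
\begin{equation}\label{closure}
\begin{gathered}
\Delta\theta_p=\dz\Phi_p,\qquad\theta_p\vert_{z=j}=H_{p,j},\qquad
v_p=\nablah^\perp\Deltah^{-1}(\Phi_p-\dz\theta_p),\\
\Delta W_\pm=\tfrac12\dvh\psi_{p,\pm},\qquad\Delta\Theta_\pm=\tfrac12\crlh\psi_{p,\pm},\qquad
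(W_\pm,\Theta_\pm)\vert_{z=0,h}=0,\\
V_\pm=\tfrac12z_{p,\pm}-\nablah\Deltah^{-1}\dz W_\pm-\nablah^\perp\Deltah^{-1}\dz\Theta_\pm,
\end{gathered}
\end{equation}
where $\Deltah^{-1}$ inverts the horizontal Laplacian on functions of zero horizontal mean. In \cite{BLT} the same Dirichlet problems are written with a lifting operator.

\begin{thm}[Convergence theory]\label{thm:conv}
Let $T$ be as in Theorem \ref{thm:uniform}, and evaluate the variables \eqref{def:var} at $U^\eps$. Along a subsequence of $\eps\to0^+$,
\begin{equation}\label{conv}
\begin{aligned}
\Phi&\to\Phi_p&&\text{in }C([0,T];H^1(\Omega)),\\
H_0,H_h&\to H_{p,0},H_{p,h}&&\text{in }C([0,T];H^{3/2}(\mathbb T^2)),\\
e^{\mp it/\eps}(\Psi\pm i\Psi^\perp)&\to\psi_{p,\pm}&&\text{in }C([0,T];H^1(\Omega)),\\
e^{\mp it/\eps}(Z\pm iZ^\perp)&\to z_{p,\pm}&&\text{in }C([0,T];H^2(\Omega)).
\end{aligned}
\end{equation}
In each line, if $H^s$ is the space shown, the functions also converge weakly-$*$ in $L^\infty(0,T;H^{s+1})$, and their time derivatives converge weakly-$*$ in $L^\infty(0,T;H^s)$. The limits satisfy \eqref{sys:limit}--\eqref{closure}. Moreover,
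\begin{equation}\label{expansion}
U^\eps-(v_p,0,\theta_p)-\sum_\pm e^{\pm it/\eps}(V_\pm,W_\pm,\Theta_\pm)\to0\quad\text{in }C([0,T];H^2(\Omega)),
\end{equation}
and $U^\eps\to(v_p,0,\theta_p)$ weakly-$*$ in $L^\infty(0,T;H^3(\Omega))$.
\end{thm}
\begin{proof}
See sections \ref{sec:conv1} and \ref{sec:conv2}.
\end{proof}

A few more lines give the following complement, which is not needed for the two theorems above.

\begin{thm}[Decoupling and uniqueness of the limit]\label{thm:extra}
In Theorem \ref{thm:conv} one has $N_\Phi\equiv0$, and the convergence holds for the whole family as $\eps\to0^+$.
\end{thm}
\begin{proof}
See section \ref{sec:conv3}.
\end{proof}

\begin{remark}
Convergence of the whole family was left open in \cite[Remark 1]{BLT}. The term $N_\Phi$ is presented there as a correction of the slow dynamics by the fast waves, and the limit is described in \cite{BL} as different from the standard quasi-geostrophic system. By Theorem \ref{thm:extra}, the slow part does solve the standard system, as Embid and Majda \cite{EM} found on the torus. The fast waves persist in \eqref{expansion}, but they do not act on the slow part.
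\end{remark}

Section \ref{sec:prelim} contains an elliptic lemma and the construction of the projections. The uniform estimate follows in section \ref{sec:uniform}, and the passage to the limit in section \ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and a div--curl Lemma}

A \emph{field} is a map $U=(u,\theta)=(v,w,\theta):\Omega\to\mathbb C^4$. The lower-case letter $u$, with the same decorations as $U$, denotes its velocity part, and $\dv$ and $\crl$ act on that part. Components carry superscripts, and dot products involve no complex conjugation. We write $(\nablah v)^\top a=a^1\nablah v^1+a^2\nablah v^2$.

A field or a three-vector is \emph{tangent} if its third component vanishes at $z=0,h$. For $L^2$ vectors with divergence in $L^2$, this refers to the normal trace. We set $\|f\|_m:=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{L^2(\Omega)}$. Constants $C$ never depend on $\eps$. We use the embeddings $H^1\subset L^4$ and $H^2\subset C(\overline\Omega)$, and the product rules $H^2\cdot H^m\subset H^m$ for $m=1,2$.

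The following estimate is classical; see, e.g., \cite{BoBr}. In a channel its proof is short.

\begin{lm}\label{lm:divcurl}
Let $m\ge1$. If $X\in L^2(\Omega;\mathbb C^3)$ is tangent and $\dv X,\crl X\in H^{m-1}$, then $X\in H^m$ and
\[
\|X\|_m\le C_m\bigl(\|X\|_0+\|\dv X\|_{m-1}+\|\crl X\|_{m-1}\bigr).
\]
\end{lm}
\begin{proof}
Extend $X^1,X^2$ evenly and $X^3$ oddly to $\mathbb T^2\times(\mathbb R/2h\mathbb Z)$. Neither the normal nor the tangential trace jumps across $z=0,h$. Hence the divergence and curl of the extension are reflections of those of $X$. The case $m=1$ now follows from Plancherel's theorem and $|\xi|^2|a|^2=|\xi\cdot a|^2+|\xi\times a|^2$.

For $m\ge2$, apply the case $m-1$ to the horizontal difference quotients of $X$, which are tangent. This bounds $\partial_xX$ and $\partial_yX$ in $H^{m-1}$. Each component of $\dz X$ is a linear combination of components of $\partial_xX$, $\partial_yX$, $\dv X$, and $\crl X$, so $\dz X$ is bounded in $H^{m-1}$ too.
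\end{proof}

\subsection{The slow and fast waves: Three projections}

Define the constant real matrix $J$ by
\[
J(v,w,\theta):=(v^\perp,-\theta,w),\qquad\text{so that}\qquad J^*=-J,\quad J^2=-I.
\]
Let $Q$ be the orthogonal projection of $L^2(\Omega;\mathbb C^4)$ onto the closed subspace
\[
\G:=\{(\nabla q,0):q\in H^1(\Omega)\}.
\]
Thus $QU=0$ exactly when $U$ is divergence-free and tangent, and $I-Q$ is the Leray projection. System \eqref{sys} becomes
\begin{equation}\label{sys:J}
\dt U+u\cdot\nabla U+\frac1\eps\bigl(JU+(\nabla p,0)\bigr)=0,\qquad QU=0.
\end{equation}
The space $J\G$ consists of the geostrophically balanced fields
\begin{equation}\label{geo}
J(\nabla q,0)=(\nablah^\perp q,\,0,\,\dz q).
\end{equation}
We set
\[
P_0:=JQJ^{-1},\qquad F:=I-Q-P_0,\qquad P_{\pm1}:=\tfrac12(I\pm iJ)F,
\]
and often shorten the subscripts $\pm1$ to $\pm$.

\begin{lm}\label{lm:proj}
The operators $Q,P_{-1},P_0,P_1$ are mutually orthogonal projections with sum $I$, and they are bounded on $H^m$ for every integer $m\geq0$. Moreover, $JF=FJ$, $JP_\pm=\mp iP_\pm$, and
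\begin{equation}\label{eigen}
P_kJU=-ik\,P_kU\qquad\text{whenever }QU=0,\quad k\in\{-1,0,1\}.
\end{equation}
\end{lm}
\begin{proof}
Since $J$ is unitary, $P_0$ is the orthogonal projection onto $J\G$. By \eqref{geo}, the inner product of $(\nabla r,0)$ and $J(\nabla q,0)$ is
\[
\int_0^h\!\!\int_{\mathbb T^2}\nablah r\cdot\nablah^\perp\bar q\,dxdy\,dz=0.
\]
So $\G\perp J\G$, and $F$ is the orthogonal projection onto $(\G\oplus J\G)^\perp$. Since $J^2=-I$, conjugation by $J$ exchanges $Q$ and $P_0$, and therefore $JF=FJ$. The matrices $\frac12(I\pm iJ)$ are the orthogonal projections onto the eigenspaces of $J$ with eigenvalues $\mp i$. This proves the algebraic assertions, except \eqref{eigen} for $k=0$, which follows from $P_0J=JQ$.

If $V\in H^m$, then $(I-Q)V$ is tangent and divergence-free, and has the same curl and fourth component as $V$. By Lemma \ref{lm:divcurl}, $Q$ is bounded on $H^m$, and hence so is each $P_k$.
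\end{proof}

Let $U=U^\eps$ solve \eqref{sys:J}, and define its \emph{modes} by
\begin{equation}\label{modes}
U_k^\eps:=e^{-ikt/\eps}P_kU,\qquad\text{so that}\qquad U=\sum_{k=-1}^1e^{ikt/\eps}U_k^\eps .
\end{equation}
Apply $P_k$ to \eqref{sys:J}. The pressure drops out, and \eqref{eigen} gives
\begin{equation}\label{eq:modes}
\dt U_k^\eps+e^{-ikt/\eps}P_k(u\cdot\nabla U)=0,\qquad U_k^\eps(0)=P_kU_\ini .
\end{equation}

\subsection{The generalized potential vorticity of the modes}

The next lemma says that the variables \eqref{def:var} are images of the modes. It is used only in section \ref{sec:conv}.

\begin{lm}\label{lm:var}
On $H^1$ fields, $\Phi$ and $H_j$ vanish on the range of $P_\pm$, while $\Psi$ and $Z$ vanish on the range of $P_0$. Moreover,
\begin{equation}\label{dictionary}
\Phi P_0=\Phi,\quad H_jP_0=H_j,\quad 2\Psi P_\pm=\Psi\pm i\Psi^\perp,\quad 2ZP_\pm=Z\pm iZ^\perp .
\end{equation}
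\end{lm}
\begin{proof}
All the operators \eqref{def:var} vanish on $\G$. Directly from the definitions,
\begin{gather*}
\Phi[U]=-\dv(JU),\qquad H_j[U]=-(JU)^3\vert_{z=j},\\
\Psi[JU]=\Psi[U]^\perp,\qquad Z[JU]=Z[U]^\perp .
\end{gather*}
Since $QJF=QFJ=0$, the first line shows that $\Phi$ and $H_j$ vanish on the range of $F$. The second line shows that $\Psi$ and $Z$ vanish on $J\G$. The identities \eqref{dictionary} follow from $I=Q+P_0+F$ and $2P_\pm=F\pm iJF$.
\end{proof}

\section{Uniform-in-$\eps$ estimates of the three modes}\label{sec:uniform}

\subsection*{Estimate for the commutator}

\begin{lm}\label{lm:comm}
If $u\in H^3$ is a tangent three-vector and $V\in H^3$ is a field, then
\[
\bigl\|[u\cdot\nabla,P_k]V\bigr\|_3\le C\|u\|_3\|V\|_3,\qquad k\in\{-1,0,1\}.
\]
\end{lm}
\begin{proof}
Each $P_k$ is a linear combination of $I$, $J$, and operators $J^aQJ^b$, and $J$ commutes with $u\cdot\nabla$. It therefore suffices to estimate $X:=[u\cdot\nabla,Q]V$. The fourth component of $X$ vanishes, so we may ignore all fourth components. Put $A:=QV$ and $B:=(I-Q)V$. Then
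\[
X=u\cdot\nabla A-Q(u\cdot\nabla V)=(I-Q)(u\cdot\nabla V)-u\cdot\nabla B .
\]
Take the curl of the first expression and the divergence of the second. Since $\crl A=0$ and $\dv B=0$,
\[
\crl X=\sum_j\nabla u^j\times\partial_jA,\qquad \dv X=-\sum_{i,j}\partial_iu^j\,\partial_jB^i .
\]
Both are bounded in $H^2$ by $C\|u\|_3\|V\|_3$, because $H^2$ is an algebra and $Q$ is bounded on $H^3$. The norm $\|X\|_0$ has the same bound. Finally, the second expression shows that $X$ is tangent: on the walls $u\cdot\nabla$ is a tangential derivative and $B^3=0$. Lemma \ref{lm:divcurl} with $m=3$ completes the proof.
\end{proof}

\subsection*{Closing the estimates}

Fix $\eps$, write $U=U^\eps$, and set $E(t):=\sum_k\|U_k^\eps(t)\|_3$ for $t<T_\eps$. By \eqref{modes} and Lemma \ref{lm:proj},
\[
\|U\|_3\le E\le C\|U\|_3 .
\]
Equation \eqref{eq:modes} can be written as
\[
\dt U_k^\eps+u\cdot\nabla U_k^\eps=e^{-ikt/\eps}[u\cdot\nabla,P_k]U .
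\]
Hence, for $|\alpha|\le3$, the function $f:=\partial^\alpha U_k^\eps$ solves $\dt f+u\cdot\nabla f=g$, where
\[
g:=e^{-ikt/\eps}\partial^\alpha[u\cdot\nabla,P_k]U-[\partial^\alpha,u\cdot\nabla]U_k^\eps,\qquad\|g\|_0\le CE^2 .
\]
The first term is bounded by Lemma \ref{lm:comm}. The second is a sum of products $\partial^\beta u\,\partial^\gamma U_k^\eps$ with $|\beta|,|\gamma|\ge1$ and $|\beta|+|\gamma|\le4$, each of type $L^\infty\cdot L^2$ or $L^4\cdot L^4$.

The velocity $u$ is real, divergence-free, tangent, and continuous in time with values in $C^1(\overline\Omega)$. Its flow thus consists of volume-preserving $C^1$ diffeomorphisms of $\overline\Omega$. Integration along the flow gives $\|f(t)\|_0\le\|f(0)\|_0+\int_0^t\|g\|_0\,ds$. Summing over $\alpha$ and $k$,
\[
E(t)\le E(0)+C_*\int_0^tE(s)^2\,ds ,
\]
with $C_*$ depending only on $h$. Since $E(0)\le M:=1+C\|U_\ini\|_3$, we obtain $E(t)\le M/(1-C_*Mt)\le2M$ as long as $t<T_\eps$ and $t\le T:=1/(2C_*M)$. The continuation criterion yields $T_\eps>T$, and Theorem \ref{thm:uniform} holds with $C_\ini=2M$.\qed

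\section{Convergence theory}\label{sec:conv}

\subsection{Convergence theory: Part 1, compactness and averaging}\label{sec:conv1}

By \eqref{est:uniform}, Lemma \ref{lm:proj}, and \eqref{eq:modes}, $U_k^\eps$ is bounded in $L^\infty(0,T;H^3)$ and $\dt U_k^\eps$ is bounded in $L^\infty(0,T;H^2)$. By the Rellich and Arzel\`a--Ascoli theorems, every sequence $\eps\to0^+$ has a subsequence along which
\begin{equation}\label{conv:modes}
\begin{gathered}
U_k^\eps\to U_k\quad\text{in }C([0,T];H^2)\text{ and weakly-$*$ in }L^\infty(0,T;H^3),\\
\dt U_k^\eps\to\dt U_k\quad\text{weakly-$*$ in }L^\infty(0,T;H^2).
\end{gathered}
\end{equation}
The limits satisfy $P_kU_k=U_k$, so they are divergence-free and tangent. Insert \eqref{modes} into \eqref{eq:modes} and integrate:
\[
U_k^\eps(t)=P_kU_\ini-\sum_{l,m=-1}^1\int_0^te^{i(l+m-k)s/\eps}\,P_k(u_l^\eps\cdot\nabla U_m^\eps)\,ds .
\]
Each product $u_l^\eps\cdot\nabla U_m^\eps$ converges to $u_l\cdot\nabla U_m$ in $C([0,T];H^1)$. By the Riemann--Lebesgue lemma, only the terms with $l+m=k$ survive. Thus $U_k(0)=P_kU_\ini$ and, in $C([0,T];H^1)$,
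\begin{subequations}\label{sys:avg}
\begin{gather}
\dt U_0+P_0(u_0\cdot\nabla U_0+R)=0,\qquad R:=u_+\cdot\nabla U_-+u_-\cdot\nabla U_+,\label{avg:slow}\\
\dt U_\pm+P_\pm(u_0\cdot\nabla U_\pm+u_\pm\cdot\nabla U_0)=0.\label{avg:fast}
\end{gather}
\end{subequations}

\subsection{Convergence theory: Part 2, identification of the limit system}\label{sec:conv2}

It remains to rewrite \eqref{conv:modes} and \eqref{sys:avg} in the variables \eqref{def:var}. By \eqref{geo}, the third component of $U_0$ vanishes. We write
\begin{gather*}
U_0=:(v_p,0,\theta_p),\qquad U_\pm=:(V_\pm,W_\pm,\Theta_\pm),\\
\Phi_p:=\Phi[U_0],\quad H_{p,j}:=H_j[U_0],\quad\psi_{p,\pm}:=2\Psi[U_\pm],\quad z_{p,\pm}:=2Z[U_\pm].
\end{gather*}

\subsubsection*{Convergence of the variables}

By \eqref{dictionary}, the left-hand sides of \eqref{conv} are exactly
\[
\Phi[U_0^\eps],\qquad H_j[U_0^\eps],\qquad2\Psi[U_\pm^\eps],\qquad2Z[U_\pm^\eps].
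\]
For $m=2,3$, these four operators map $H^m(\Omega)$ boundedly into $H^{m-1}(\Omega)$, $H^{m-1/2}(\mathbb T^2)$, $H^{m-1}(\Omega)$, and $H^m(\Omega)$, respectively. So \eqref{conv:modes} gives \eqref{conv}, together with the weak-$*$ statements. With \eqref{modes} it also gives \eqref{expansion}. The weak-$*$ limit of $U^\eps$ follows from \eqref{expansion}, \eqref{est:uniform}, and the Riemann--Lebesgue lemma.

\subsubsection*{The equations of the slow and fast waves}

If $U$ is divergence-free and tangent, the Leibniz rule gives
\begin{equation}\label{leibniz}
\begin{aligned}
\Phi[u\cdot\nabla\tilde U]&=u\cdot\nabla\Phi[\tilde U]+\mathcal N_1(U,\tilde U),&
H_j[u\cdot\nabla\tilde U]&=v\vert_{z=j}\cdot\nablah H_j[\tilde U],\\
\Psi[u\cdot\nabla\tilde U]&=u\cdot\nabla\Psi[\tilde U]+\mathcal N_2(U,\tilde U),&
Z[u\cdot\nabla\tilde U]&=\int_{\mathbb T^2}\dz(w\tilde v)\,dxdy,
\end{aligned}
\end{equation}
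where
\begin{align*}
\mathcal N_1(U,\tilde U)&:=\partial_xu\cdot\nabla\tilde v^2-\partial_yu\cdot\nabla\tilde v^1+\dz u\cdot\nabla\tilde\theta,\\
\mathcal N_2(U,\tilde U)&:=\sum_{n=1}^3\bigl(\partial_n\tilde\theta\,\nablah^\perp u^n+\partial_n\tilde w\,\nablah u^n-\dz u^n\,\partial_n\tilde v\bigr).
\end{align*}
On the diagonal,
\[
\mathcal N_1(U,U)=\crlh v\,\dvh v+\dz v\cdot\nablah^\perp w+\dz v\cdot\nablah\theta+\dz w\,\dz\theta .
\]
This vanishes for $U=U_0$, since \eqref{geo} gives $w=\dvh v=0$ and $\dz v=\nablah^\perp\theta$. Polarizing the same formula, and substituting in $\mathcal N_2$, we find
\[
\mathcal N_1(U_+,U_-)+\mathcal N_1(U_-,U_+)=N_\Phi,\qquad
\mathcal N_2(U_0,U_\pm)+\mathcal N_2(U_\pm,U_0)=N_{\psi,\pm}.
\]

Apply $\Phi$ and $H_j$ to \eqref{avg:slow}, and use \eqref{dictionary} and \eqref{leibniz}. Since $\Phi[U_\pm]=0$ and $H_j[U_\pm]=0$, we get $\Phi[R]=N_\Phi$ and $H_j[R]=0$. The resulting equations are \eqref{lim:phi} and \eqref{lim:H}.

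Next apply $2\Psi$ and $2Z$ to \eqref{avg:fast}. Here $\Psi[U_0]=0$, and $\Psi[U_\pm]\pm i\Psi[U_\pm]^\perp=\psi_{p,\pm}$ by \eqref{dictionary}. The resulting equations are \eqref{lim:psi} and \eqref{lim:z}.

\subsubsection*{Conclusion}

As noted in \cite{BLT}, every divergence-free field satisfies
\begin{gather*}
\Delta w=\dvh\Psi[U],\qquad\Delta\theta=\crlh\Psi[U]+\dz\Phi[U],\\
v=Z[U]-\nablah\Deltah^{-1}\dz w+\nablah^\perp\Deltah^{-1}(\Phi[U]-\dz\theta).
\end{gather*}
The first line follows by differentiating \eqref{def:var}, and the second is the Helmholtz decomposition of $v$ on $\mathbb T^2$. Take $U=U_0$, for which $w$, $\Psi$, $Z$ vanish. Then take $U=U_\pm$, which is tangent and for which $\Phi$, $H_0$, $H_h$ vanish. This gives \eqref{closure}, and Theorem \ref{thm:conv} is proved.\qed

\subsection{Convergence theory: Part 3, decoupling and uniqueness}\label{sec:conv3}

Since $JU_\pm=\mp iU_\pm$, we have
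\[
JR=i\,(u_+\cdot\nabla U_--u_-\cdot\nabla U_+).
\]
The velocity part of this field is $i$ times the Lie bracket of $u_+$ and $u_-$. The bracket of two divergence-free tangent vector fields is again divergence-free and tangent, so $QJR=0$. Therefore
\[
P_0R=-JQJR=0,\qquad N_\Phi=\Phi[R]=\Phi[P_0R]=0 .
\]

Now let $(U_k)$ and $(\tilde U_k)$ be the limits along two subsequences, and put $D_k:=U_k-\tilde U_k$. Then $P_kD_k=D_k$ and $D_k(0)=0$. As $R$ drops out of \eqref{avg:slow},
\[
\dt D_0+P_0(u_0\cdot\nabla D_0+d_0\cdot\nabla\tilde U_0)=0 .
\]
The velocity $u_0$ is divergence-free and tangent, and it is real because $P_0$ preserves real fields. Taking the inner product with $D_0$ gives $\frac d{dt}\|D_0\|_0^2\le C\|\nabla\tilde U_0\|_{L^\infty}\|D_0\|_0^2$, so $D_0=0$. By \eqref{avg:fast},
\[
\dt D_\pm+P_\pm(u_0\cdot\nabla D_\pm+d_\pm\cdot\nabla U_0)=0,
\]
and the same estimate gives $D_\pm=0$. All subsequential limits coincide, so the whole family converges. Theorem \ref{thm:extra} is proved.\qed

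\begin{thebibliography}{99}

\bibitem{BLT} C.~Bardos, X.~Liu, and E.~S.~Titi, \emph{Derivation of a generalized quasi-geostrophic approximation for inviscid flows in a channel domain: The fast waves correction}, Comm. Math. Phys. (2024). Numbering refers to the arXiv version of April 2023.

\bibitem{BB} A.~J.~Bourgeois and J.~T.~Beale, \emph{Validity of the quasigeostrophic model for large-scale flow in the atmosphere and ocean}, SIAM J. Math. Anal., 25 (1994), pp.~1023--1068.

\bibitem{BoBr} J.~P.~Bourguignon and H.~Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal., 15 (1974), pp.~341--363.

\bibitem{BL} R.~Budahazy and X.~Liu, \emph{Global solutions to the Boussinesq equations and the planetary geostrophic approximation}, arXiv:2608.29417.

\bibitem{Charve} F.~Charve, \emph{Global well-posedness and asymptotics for a penalized Boussinesq-type system without dispersion}, arXiv:1707.07870.

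\bibitem{Chemin} J.-Y.~Chemin, \emph{\`A propos d'un probl\`eme de p\'enalisation de type antisym\'etrique}, J. Math. Pures Appl., 76 (1997), pp.~739--755.

\bibitem{DG} B.~Desjardins and E.~Grenier, \emph{Derivation of quasi-geostrophic potential vorticity equations}, Adv. Differential Equations, 3 (1998), pp.~715--752.

\bibitem{EM} P.~F.~Embid and A.~J.~Majda, \emph{Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity}, Comm. Partial Differential Equations, 21 (1996), pp.~619--658.

\bibitem{Grenier} E.~Grenier, \emph{Oscillatory perturbations of the Navier--Stokes equations}, J. Math. Pures Appl., 76 (1997), pp.~477--498.

\bibitem{Iftimie} D.~Iftimie, \emph{Approximation of the quasigeostrophic system with the primitive systems}, Asymptot. Anal., 21 (1999), pp.~89--97.

\bibitem{JKL} M.~J.~Jo, J.~Kim, and J.~Lee, \emph{Non-convergence of the rotating stratified flows toward the quasi-geostrophic dynamics}, arXiv:2209.02634.

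\bibitem{KL} T.~Kato and C.~Y.~Lai, \emph{Nonlinear evolution equations and the Euler flow}, J. Funct. Anal., 56 (1984), pp.~15--28.

\bibitem{KM} S.~Klainerman and A.~Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math., 34 (1981), pp.~481--524.

\bibitem{Majda} A.~Majda, \emph{Introduction to PDEs and Waves for the Atmosphere and Ocean}, Courant Lecture Notes in Mathematics 9, American Mathematical Society, 2003.

\bibitem{PV} M.~Puel and A.~F.~Vasseur, \emph{Global weak solutions to the inviscid 3D quasi-geostrophic equation}, Comm. Math. Phys., 339 (2015), pp.~1063--1082.

\bibitem{Schochet} S.~Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations, 114 (1994), pp.~476--512.

\bibitem{Temam} R.~Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal., 20 (1975), pp.~32--43.

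\end{thebibliography}

\end{document}
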